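\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Hom{{\rm Hom}}
\def\Alt{{\rm Alt}}
\def\pf{{\bf\noindent Proof: }}
\def\qed{$\blacksquare$\medskip}

\begin{document}
\title{{\bf Indecomposable set-theoretical solutions to the Quantum Yang-Baxter Equation on a set with composite number of elements}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In this paper we prove two theorems on finite indecomposable nondegenerate set-theoretical solutions to the Quantum Yang-Baxter equation. The first describes the solutions of square-free order. If the derived structure group is solvable, such a solution is built from a point by affine extensions of prime degree and at most one extension of degree 6. This determines the square-free orders in which every indecomposable solution is an iterated affine extension. The second theorem concerns all orders. The number $c(n)$ of indecomposable derived solutions (connected racks) of order $n=\prod p^{k_p}$ satisfies
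$$
\log_2c(n)=\sum_p\gamma_p\,k_p^4\log_2p+O(\log^3n),
$$
where $\gamma_p=9/256$ for odd $p$, while $\gamma_2=9/512$ if $3\mid n$ and $\gamma_2=27/4096$ otherwise. No solvability is assumed here.

The problem of classifying set-theoretical solutions is due to Drinfeld \cite{Dr}. Etingof, Guralnick and Soloviev \cite{EGS} proved that indecomposable solutions of prime order are affine. Ced\'o and Okni\'nski \cite{CO} proved that involutive ones of square-free order are multipermutation solutions, and in particular are not simple unless the order is prime. Our first theorem is a common extension of the former result and of this consequence of the latter. The classification of connected quandles of each order is Problem 5.1 in \cite{O}. It has been carried out in orders such as $p^2$ \cite{Gr} and $pq$ \cite{Bo}. The number of all racks of order $n$ is $2^{(1/4+o(1))n^2}$ \cite{Bl},\cite{AR}. Our second theorem is the analogue for connected racks of Pyber's enumeration of finite groups \cite{Py}, which rests on the work of Higman and Sims \cite{Hi},\cite{Si} (see \cite{LQ},\cite{SX} for recent refinements).

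Both proofs reduce the problem to statements about finite groups, and both depend on the classification of finite simple groups. For the second we first shrink all large alternating composition factors. We then count groups generated by a conjugacy class one extension at a time, as Holt did for perfect groups \cite{Ho}. The leading term and the small error come from a dichotomy. Either an extension class is annihilated by a nonzero class of degree one, and then it lies in a small set, or it is not, and then it has almost no effect on the number of later extensions.

Section 2 fixes notation and recalls the facts we need. Square-free orders are treated in Section 3, and arbitrary orders in Section 4. The appendix contains the enumeration of groups on which Section 4 relies.

\section{Solutions and the groups attached to them}
\subsection{The permutation skew brace}
A {\it solution} is a finite nonempty set $X$ with a bijection $S(x,y)=(g_x(y),f_y(x))$ of $X\times X$, such that $S_1S_2S_1=S_2S_1S_2$ on $X^3$ and all $g_x,f_y$ are bijective. Put $\phi_z(x)=g_z(f_{g_x^{-1}(z)}(x))$, so that
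\begin{equation}\label{S}
S(x,y)=(z,g_z^{-1}\phi_z(x)),\qquad z=g_x(y).
\end{equation}
The map $(x,y)\mapsto(\phi_x(y),x)$ is a solution, said to be derived from $X$. (This is the mirror image of the convention in \cite{EGS}.) Let
$$A=\langle\phi_x:x\in X\rangle,\qquad P=\langle g_x,\phi_x:x\in X\rangle.$$
One has $h\phi_xh^{-1}=\phi_{h(x)}$ for $h\in P$, so $A$ is normal in $P$. The solution is {\it indecomposable} if and only if $P$ is transitive \cite{EGS}. The derived structure group is a central extension of $A$, so it is solvable exactly when $A$ is.

We use the theory of \cite{LYZ},\cite{S} in the following form; see \cite[Section 2]{CJKV}.

\begin{theorem}
There are a finite set $B$ with two group laws $+$ and $\circ$ (neither necessarily commutative), an action of $P$ on $(B,+)$ by automorphisms, and an equivariant map $X\to B$, $x\mapsto[x]$, whose image generates $(B,+)$. There are homomorphisms $\lambda:(B,\circ)\to P$ and $\theta:(B,+)\to A$ with
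$$\lambda_{[x]}=g_x,\quad\theta_{[x]}=\phi_x^{-1},\quad a\circ b=a+\lambda_a(b),\quad\theta_a(b)=a+b-a.$$
The map $b\mapsto(\lambda_b,\theta_b\lambda_b)$ is an injective homomorphism $(B,\circ)\to P\times P$.
\end{theorem}

Note that a $P$-invariant subgroup of $(B,+)$ is also a subgroup of $(B,\circ)$.

\subsection{Affine extensions}
By (\ref{S}), quotient solutions of $X$ correspond to the $P$-invariant partitions for which the action of $g_x$ and $\phi_x$ on the blocks depends only on the block of $x$. If the blocks have size $m$, we call $X$ an extension of degree $m$ of the quotient.

\begin{definition}
An extension $X\to Y$ of prime degree $p$ is affine if $X$ can be identified with $Y\times\F_p$ so that, for all $y,z\in Y$, the two $\F_p$-coordinates of $S((y,a),(z,b))$ are affine functions of $(a,b)$. An affine tower is a solution obtained from a point by a sequence of affine extensions.
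\end{definition}

\subsection{Derived solutions and conjugacy classes}
A solution is {\it derived} if $S(x,y)=(\phi_x(y),x)$. By a {\it pair} $(G,x)$ we mean a finite group $G$ generated by the conjugacy class $x^G$. Indecomposable derived solutions are exactly the sets $G/H$ with $\phi_{gH}=gxg^{-1}$, where $(G,x)$ is a pair and $H\subset C_G(x)$; see \cite{S},\cite{Bl}.

For a chief factor $M$ of a finite group containing $x$, we write $w(M)=|M:C_M(x)|$.

\begin{lemma}\label{weight}
Let $D$ be a normal subgroup of a finite group $G$, and $x\in G$. Then $|x^D|\cdot|(xD)^{G/D}|$ divides $|x^G|$. The product of the $w(M)$ over the factors of a chief series of $G$ within $D$ divides $|x^D|$.
\end{lemma}
\pf Let $G_1/D$ be the centralizer of $xD$. Then $|x^G|=|G:G_1||x^{G_1}|$, and $x^{G_1}$ is a union of $D$-orbits of equal size. The second claim follows by induction from the same argument, applied to $D$ and a minimal normal subgroup of $G$ in $D$. \qed

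If $M=T^j$ with $T$ nonabelian simple, then a cycle of length $s$ of $x$ on the factors contributes a multiple of $|T|^{s-1}$ to $w(M)$.

\section{Indecomposable solutions of square-free order}
\begin{theorem}(First Main Theorem)\label{tower}
An indecomposable solution of square-free order with solvable derived structure group is obtained from a point by a sequence of extensions, all of which are affine of prime degree, except possibly for one of degree 6.
\end{theorem}

\begin{corollary}\label{orders}
Let $n$ be square-free. All indecomposable solutions of order $n$ are affine towers if and only if $n$ is divisible neither by 6 nor by any number $|T:C_T(a)|$, where $T$ is a nonabelian finite simple group and $1\ne a\in{\rm Aut}(T)$.
\end{corollary}

The numbers $|T:C_T(a)|$ are never prime, by the appendix of \cite{EGS}. So for prime $n$ the corollary is the main theorem of that paper. We begin the proof with a lemma that controls the action of $P$ on the set of $A$-orbits.

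\begin{lemma}\label{top}
Let $\Gamma$ be a transitive permutation group on a set $\Omega$ of square-free size $r$, and let $M$ be a finite quotient module of $\Z\Omega$. Suppose that $\Gamma$ acts transitively on $M$ by affine maps with this linear part, and that a point stabilizer has order prime to $r$. Then every prime divisor of $|\Gamma|$ divides $r$. If $r>1$, then $\Gamma$ has a nontrivial normal Sylow subgroup.
\end{lemma}
\pf Let $q\mid r$ be prime. The group $\Gamma$ acts on the $q$-primary quotient $M_q$ of $M$, and a Sylow $q$-subgroup acts regularly. In particular $\Gamma$ has a Hall $q'$-subgroup, and so do its composition factors.

Put $\Omega_0=\Omega$. Let $\Gamma_i$ be the group induced on $\Omega_i$, and let $\Omega_{i+1}$ be the set of orbits of a minimal normal subgroup $N_i$ of $\Gamma_i$. Let $K_i$ be the kernel of $\Gamma_i\to\Gamma_{i+1}$, let $r_i$ be the size of these orbits, and let $q_i$ be the largest prime divisor of $r_i$. The $q_i$ are distinct.

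If $N_i$ is abelian, then $r_i=q_i$ and $K_i$ lies in a power of $AGL_1(q_i)$. Suppose $N_i$ is a power of a nonabelian simple group $T$. The only such $T$ with proper subgroups of prime power index for two different primes is $PSL_2(7)$, with indices 7 and 8 \cite{Gu}. So $r_i=q_i$, or $r_i=14$ and $T=PSL_2(7)$. On each orbit $N_i$ then induces $T$, and $K_i$ induces a group normalizing $T$, whose order is not divisible by $q_i^2$. A subdirect product of copies of $T$ is a power of $T$. Hence $K_i$ has a normal subgroup $T^j$ of index prime to $q_i$, with Sylow $q_i$-subgroups of order $q_i^j$. In all cases, no prime greater than $q_i$ divides $|K_i|$.

It suffices to show that each $K_i$ is a $q_i$-group. If this fails, choose a counterexample with $q=q_i$ maximal. All the other $K_l$ have order prime to $q$. So the kernel of $\Gamma\to\Gamma_i$ is a normal $q'$-subgroup, and therefore acts trivially on $M_q$. Thus $M_q$ is a quotient of $\Z\Omega_i$, and a Sylow $q$-subgroup $Q$ of $K_i$ is regular on $M_q$.

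In the nonabelian case $|M_q|=q^j$, and $T^j$ acts faithfully on $M_q$ because $Q$ does. The kernel of its linear action on $\bigoplus_sq^sM_q/q^{s+1}M_q$ is a $q$-group, so $T^j\subset GL_j(q)$. This is impossible, since $q$ is odd and $T^j$ contains an elementary abelian 2-group of rank $2j$.

In the abelian case $Q$ is abelian and normal, and has the same orbits on $\Omega_i$ as $K_i$. So the coinvariants of $K_i$ on $M_q$ equal those of $Q$, and are nonzero. The group $K_i$ acts on them transitively by translations, so it has a quotient of order $q$. By coprime action, $Q\cap Z(K_i)\ne1$. This subgroup is normal in $\Gamma_i$, hence transitive on every fiber of $\Omega_i\to\Omega_{i+1}$. So $K_i$ acts on every fiber by translations and is a $q$-group, a contradiction. \qed

\begin{lemma}\label{affine}
Let $X$ be indecomposable of square-free order, and suppose $N=O_p(P)\ne1$. Let $I\subset(B,+)$ be generated by the elements $-[x]+[ux]$, $x\in X$, $u\in N$. If $\lambda(I)\subset N$, then $X\to X/N$ is an affine extension of degree $p$.
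\end{lemma}
\pf The $N$-orbits have size $p$. Identify each with $\F_p$ so that $N$ acts by translations. Then $N$ is abelian, and elements of $P$ induce affine maps between the orbits.

The subgroup $I$ is $P$-invariant and $\theta(I)\subset N$. So $(I,\circ)$ embeds in $N\times N$ and is an abelian $p$-group. We claim that $C_N(I)\ne1$. We may assume $I\ne0$, and choose $0\ne c\in I$ fixed by $N$. For $b\in I$ we have $c\circ b=b\circ c=b+c=c+b$. Hence $\lambda_c$ and $\theta_c$ lie in $C_N(I)$, and they are not both trivial.

Being normal in $P$, the group $C_N(I)$ is transitive on each $N$-orbit. So $N$ fixes all the generators of $I$, and the two group laws agree on $I$. Let $x_a=u^ax_0$, $a\in\F_p$, be an orbit, with $u\in N$. The element $\delta=-[x_a]+[x_{a+1}]$ does not depend on $a$. Putting $c'=g_{x_0}^{-1}(\delta)$, we get $[x_a]=[x_0]\circ(ac')$. Therefore
$$g_{x_a}=g_{x_0}\lambda_{c'}^a,\qquad\phi_{x_a}=u^a\phi_{x_0}u^{-a}.$$
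Since $\lambda_{c'}$ and $u$ act by translations, the result follows from (\ref{S}). \qed

{\bf\noindent Proof of Theorem \ref{tower}.} Let $\Omega$ be the set of $A$-orbits, $r=|\Omega|$, and let $m$ be the size of an orbit. We use induction on $mr$, and show that the exceptional extension is needed only if $6\mid m$.

The group $(B,+)$ is solvable and is generated by conjugacy classes of sizes dividing $m$. If $q\nmid m$, then its $q$-chief factors are central by Lemma \ref{weight}, so it has a normal $q$-complement. The quotient is a $q$-group generated by classes of size prime to $q$, so it is abelian. Thus the commutator subgroup $B'$ of $(B,+)$ has order prime to $r$.

Let $\Gamma$ be the group induced by $P$ on $\Omega$; it is a quotient of $(B,\circ)$. The group $(B,\circ)$ acts transitively on $B/B'$ by $v\mapsto a+\lambda_a(v)$, with point stabilizer $B'$. The module $B/B'$ is a quotient of $\Z\Omega$, and the kernel of $(B,\circ)\to\Gamma$ acts on it by translations. Dividing by these, we may apply Lemma \ref{top}. So $|\Gamma|$ involves only primes dividing $r$, and $\lambda(B')$ acts trivially on $\Omega$. If $x,y$ are in the same $A$-orbit, then $[y]\in[x]\circ B'$. Hence $\Omega$ is a quotient solution, whose group $A$ is trivial. This settles the case $m=6$.

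Let $m=1$ and $r>1$. Then $(B,+)$ is abelian and $\lambda$ identifies $(B,\circ)$ with $P=\Gamma$. Let $N\ne1$ be a normal Sylow $p$-subgroup. It coincides with the $p$-primary part $B_p$ of $(B,+)$. For $u\in B_p$ we have $u\circ[x]=[x]\circ u'$ with $u'\in B_p$, whence $-[x]+\lambda_u[x]\in B_p$. So Lemma \ref{affine} applies.

Finally let $m\ne1,6$, and let $p$ be the largest prime divisor of $m$. We claim that $O_p(A)\ne1$. Otherwise $m$ is not prime, so $p\ge5$, and the Fitting subgroup $F(A)$ involves only primes $q<p$. Since $F(A)$ contains its centralizer, there is a $q$-chief factor $M$ of $A$ for which $p$ divides the order of $\bar A=A/C_A(M)$. By Lemma \ref{weight}, each $\phi_x-1$ has rank at most 1 on $M$. So any two of the $\phi_x$ generate a subgroup of $\bar A$ whose order involves only primes dividing $q(q^2-1)$, and $p$ is not among these. In $\bar A/O_{p'}(\bar A)$, the commutator of $\phi_x$ with an element of the largest normal $p$-subgroup is therefore trivial. That subgroup is thus central, and it contains its centralizer. So $\bar A/O_{p'}(\bar A)$ is a nontrivial $p$-group generated by $p'$-elements, which is absurd.

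Refining the series $O_p(A)\subset A$ by normal subgroups of $P$, we get a chain of invariant partitions with prime indices less than $p$. So $P$ induces a $p'$-group on $X/O_p(A)$. The kernel lies in a power of $AGL_1(p)$. Hence $N=O_p(P)$ is the only Sylow $p$-subgroup of $P$. As $\theta$ has central kernel, $O_p(B,+)$ maps onto $O_p(A)$, which has the same orbits as $N$. Thus $I\subset O_p(B,+)$, so $\lambda(I)\subset N$, and Lemma \ref{affine} applies again. \qed

{\bf\noindent Example.} The extension of degree 6 cannot be avoided. Write each $a\in S_4$ as $a=hk$, with $h$ fixing 4 and $k\in\langle(1234)\rangle$. The law $a\circ b=hbk$ makes $S_4$ a skew brace (the Weinstein-Xu construction, see \cite{LYZ}). It gives a solution $X_6$ on the six transpositions, in which $g_{hk}$ is conjugation by $k^{-1}$ and $P=S_4$. The only nontrivial invariant partition pairs disjoint transpositions. But $g_{(12)}$ is trivial, while $g_{(34)}$ moves the pairs. So $X_6$ is simple.

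\medskip
{\bf\noindent Proof of Corollary \ref{orders}.} If $A$ has a nonabelian chief factor $T^j$, then some $\phi_x$ acts nontrivially on it. It normalizes each factor, since $4$ divides $|T|$. So some $|T:C_T(a)|$ divides $n$ by Lemma \ref{weight}. With Theorem \ref{tower}, this proves sufficiency.

For necessity, take the class $a^T$ or the solution $X_6$, and multiply it by the solution $(y,z)\mapsto(z+1,y)$ on $\Z/s$ to obtain an indecomposable solution of order $n$. In the first case $P$ is not solvable, whereas it is solvable for an affine tower. In the second case $P=S_4\times\Z/s$ with $s$ prime to 6, so invariant partitions are products. Passing to quotients of prime degree can then only reduce $s$, and we never get past $X_6$. \qed

\section{Indecomposable derived solutions of arbitrary order}
From now on logarithms are to base 2, $L=\log n$, and implied constants are absolute. For $n=\prod p^{k_p}$ put $\Phi(n)=\sum_p\gamma_pk_p^4\log p$, with $\gamma_p$ as in the introduction.

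\begin{theorem}(Second Main Theorem)\label{count}
The number of isomorphism classes of indecomposable derived solutions of order $n$ is $2^{\Phi(n)+O(L^3)}$.
\end{theorem}

\begin{corollary}
There are $2^{\frac9{512}L^4+O(L^3)}$ indecomposable derived solutions of order at most $n$. For some absolute constant $C$, the proportion of them whose order is $3\cdot2^km$ with $m\le C$ tends to 1.
\end{corollary}

Indeed, the numbers $\gamma_p/\log^3p$ for odd $p$, and $27/4096$, are less than $0.51\cdot\frac9{512}$. So an order $n'\le n$ divisible exactly by $2^k$ has $\Phi(n')\le\frac9{512}(L^4-0.49(L-k)L^3)$, and has $\Phi(n')\le0.51\cdot\frac9{512}L^4$ if $3\nmid n'$.

We turn to the proof of the theorem, in which we may assume that $n$ is large.

\subsection{The lower bound}
As in \cite{Hi}, we count quotients of a single object. If a solution is generated by $d$ elements, then at most $m^d$ of its invariant partitions give any one quotient of order $m$ up to isomorphism. Below $d=O(k)$, so this factor is negligible.

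For odd $p$, let $R$ be the free nonunital $\F_p$-algebra on $t_1,\dots,t_a$ modulo words of length 4. Put $\alpha(t_i)=-t_i$, $U=\langle t_i\rangle$ and $q=p$. For $p=2$, take instead the $\F_4$-algebra on $t_i,\bar t_i$ ($i\le a$) modulo words of length 4 and all $t_it_j$, $\bar t_i\bar t_j$. Put $\alpha(t_i)=\omega t_i$ and $\alpha(\bar t_i)=\omega^2\bar t_i$ with $\omega$ of order 3, $U=\{\sum(c_it_i+c_i^2\bar t_i)\}$ and $q=4$. In both cases $\alpha$ is trivial on the homogeneous component $R_2$ and has no nonzero fixed points on $R_1$ and $R_3$.

Let $G$ be generated by $\alpha$ and its conjugates under $1+u$, with $u$ in an $\F_p$-basis of $U$. These generators are conjugate in $G$ by Sylow's theorem, so $(G,\alpha)$ is a pair. The group $G\cap(1+R)$ maps onto $U$. Hence $Q=G\cap(1+R_3)$ contains $1+[[u,v],w]$ for all $u,v,w\in U$. For odd $p$, Witt's formula gives $|Q|\ge q^{(a^3-a)/3}$. For $p=2$, the $\F_4$-span of these brackets contains all $t_i\bar t_jt_l+t_l\bar t_jt_i$ and $\bar t_it_j\bar t_l+\bar t_lt_j\bar t_i$, so $|Q|\ge q^{(a^3-a^2)/2}$.

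The action of $\alpha$ makes $Q$ an $\F_q$-space. If $N\subset Q$ has codimension $b$, the class of $\alpha$ in $G/N$ has $q^{a+b}$ elements. Distinct $N$ give distinct partitions of $\alpha^G$, since $\alpha Q\subset\alpha^G$. Take $a=3b$, with $b=\lfloor k/4\rfloor$ for odd $p$ and $b=\lfloor k/8\rfloor$ for $p=2$. We get $p^{9k^4/256-O(k^3)}$, respectively $2^{27k^4/4096-O(k^3)}$, solutions of order dividing $p^k$.

Next, let $\Lambda$ be a finite Moufang loop. Its 3-net has points $(u,v)\in\Lambda^2$ and three pencils of lines, $u=c$, $v=c$ and $uv=c$. For each line $y$ there is a unique collineation $\phi_y$ that fixes $y$ pointwise and interchanges the other two pencils \cite{HN}. If $z$ is in another pencil, $\phi_y(z)$ is the third line through $y\cap z$. So the lines form an indecomposable derived solution of order $3|\Lambda|$. It has $a+2$ generators if $\Lambda$ has $a$, and quotient loops give quotient solutions.

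Let $\mathbb O$ be the loop of the 16 basic octonion units, a central extension of $\F_2^3$. Let $\Lambda$ consist of the vectors $u\in\F_2^a$ together with a lift of $u|_J$ to $\mathbb O$ for each 3-subset $J$ of $\{1,\dots,a\}$. This is a Moufang loop, and a central extension of $\F_2^a$ by $\{\pm1\}^{\binom a3}$. It is generated by lifts of the basis vectors, because the associator of the three lifts indexed by $J$ is $-1$ exactly in coordinate $J$. Divide by the subgroups of index $2^b$ in $\{\pm1\}^{\binom a3}$, with $a=3b$ and $b=\lfloor k/4\rfloor$. We get $2^{9k^4/512-O(k^3)}$ solutions of order dividing $3\cdot2^k$.

Now take the product of one such solution for each prime dividing $n$. If $6\mid n$, use the loops for $p=2$ and replace $k_3$ by $k_3-1$. Multiply by $\Z/s$, with $\phi_y(z)=z+1$, to reach order $n$. The product is indecomposable, since $\phi_y(y)=y$ in all factors but the last. A transitive group of degree $n$ has at most $n^L$ invariant partitions, so each isomorphism class arises at most $2^{L^3}$ times. This proves the lower bound.

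\subsection{Large alternating factors}
The group $A_m$ is a section of $GL_\rho(q)$ only if $m=O(\rho)$. A simple group of Lie type with a proper subgroup of index $w$ has rank $O(\log w)$. For both facts see \cite[Chapter 5]{KL}. Put $m_0=\lceil C_0L\rceil$ with $C_0$ a large constant. Call a group {\it restricted} if it has no section $A_m$ with $m>m_0$. This property passes to subgroups, quotients and extensions.

\begin{lemma}\label{restr}
A permutation group of degree at most $n$ with a restricted transitive normal subgroup is restricted.
\end{lemma}
\pf The hypothesis is inherited by the action on a system of blocks, and by the action of a block stabilizer on its block. So we may assume the group is primitive. It has a restricted minimal normal subgroup $T^j$, with $T$ simple or of prime order, and $j\le L$ by the O'Nan-Scott theorem. The centralizer of $T^j$ has order at most $n$. Its automorphism group is $GL_j(p)$ or ${\rm Aut}(T)\wr S_j$, which is restricted. \qed

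\begin{lemma}\label{gen}
Let $(G,x)$ be a pair with $|x^G|\le n$ and no composition factor $A_m$, $m>10m_0$. Then $G$ is generated by $O(L)$ conjugates of $x$.
\end{lemma}
\pf By \cite{GS}, if $a\ne1$ is an automorphism of a simple group $T$, then $\langle T,a\rangle$ is generated by $O(\rho)$ conjugates of $a$ under $T$, where $\rho$ is the Lie rank or the degree of $T$. We show by induction that $d_0+O(\log|x^G|)$ conjugates suffice, for a suitably large $d_0=O(L)$.

Let $M$ be a minimal normal subgroup. Lift a generating list for $G/M$, of length at least $d_0$, to conjugates of $x$, and let $J$ be the group they generate. If $M$ is central, $J$ is normal and so equals $G$. Otherwise, by Lemma \ref{weight}, we are allowed $O(\log w(M))$ further conjugates. If $M$ is abelian, $J$ is maximal or equal to $G$, and one suffices. If $M=A_m$, $m\ge7$, we can conjugate the lifts by elements of $M$ so that $J$ induces all inner automorphisms of $M$. Again $J$ is maximal or equal to $G$.

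In the remaining cases $M=T^j$, and some factor $T$ contains an element $[[x,s],s']\ne1$. This is a word in four conjugates of $x$. The group $T$ is generated by $O(\log w(M))$ conjugates of this element, by \cite{GS} if $j=1$, and because $|T|\le w(M)$ if $j>1$. Finally $\langle J,T\rangle=G$. \qed

Let $X$ be an indecomposable derived solution of order $n$, and $G=\langle\phi_y\rangle$. Each chief factor has $w(M)\le n$, so it is restricted unless it is $A_m$ with $m>m_0$. Let $A_{m_1},\dots,A_{m_u}$ be these exceptional factors. They give actions of $G$ on sets $\Omega_i$ of size $m_i$. The common kernel $D$ is restricted, and $G/D\supset\prod\Alt(\Omega_i)$.

For $y\in X$, the stabilizer of the orbit $Dy$ in $\Alt(\Omega_i)$ has index at most $n$. By \cite[Theorem 5.2A]{DM}, it preserves a unique subset $I_i(y)$ of size at most $L$ such that it contains $\Alt(\Omega_i\setminus I_i(y))$. We call $I_i(y)$ the support of $y$. It depends equivariantly on $y$, so it has constant size $s_i$. Since $\phi_y$ commutes with the stabilizer of $y$, it fixes $\Omega_i\setminus I_i(y)$ pointwise. In particular $s_i\ge2$. Every tuple of subsets of sizes $s_i$ occurs as a tuple of supports, so $\prod\binom{m_i}{s_i}$ divides $n$ and $u=O(L/\log L)$.

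\begin{lemma}\label{lift}
Let $m_i>10m_0$, and fix two points $a,b\in\Omega_i$. There is a subgroup $\Sigma_i\subset G$ that maps isomorphically onto $\Alt(\Omega_i\setminus\{a,b\})\subset G/D$. An element of $\Sigma_i$ fixing $I_i(y)$ pointwise fixes $y$. These subgroups can be chosen to commute with each other.
\end{lemma}
\pf Write $\Omega=\Omega_i$. For $J\subset\Omega$ with $|J|\le3m_0$, let $X^J=\{y:I_i(y)\cap J=\emptyset\}$, and let $G(J)$ be the pointwise stabilizer of $X^J$. Looking at supports, we see that $G(J)$ fixes $\Omega\setminus J$ and the other $\Omega_l$ pointwise. Also $gG(J)g^{-1}=G(gJ)$ and $G(\emptyset)=1$.

The $\phi_y$, $y\in X^J$, induce a nontrivial group on $\Omega\setminus J$. It is normalized by $\Alt(\Omega\setminus J)$, and so contains it. Therefore the $\phi_y$, $y\in X^J\cup X^{J'}$, induce at least $\Alt(\Omega\setminus(J\cap J'))$, and the group they generate can move any point of $X^{J\cap J'}$ into $X^J$. So $X^J\cup X^{J'}$ generates $X^{J\cap J'}$, and
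$$G(J)\cap G(J')=G(J\cap J').$$
Suppose that $J\cap J'=\{1\}$ with $|J|,|J'|\le m_0+1$, and that $g\in G(J)$ and $h\in G(J')$ both move 1. Then $ghg^{-1}h^{-1}$ lies in $G(J'\cup\{g1\})\cap G(J\cup\{h1\})=G(\{1,g1,h1\})$, and induces a 3-cycle.

If $|J|=m_0+1$, the preimage of $\Alt(J)$ in $G$ preserves each $D$-orbit in $X^J$, and induces a restricted group on it by Lemma \ref{restr}. So $G(J)$ induces at least $\Alt(J)$. By the previous paragraph, for every 3-subset $J$ the group $G(J)$ induces the 3-cycles on $J$.

Fix points $1,2\notin\{a,b\}$. Choose $g\in G(\{1,2,a\})$ inducing $(1\,2\,a)$. For $j\notin\{1,2,a,b\}$ choose $h_j\in G(\{1,j,b\})$ inducing $(1\,j\,b)$, and put $t_j=gh_jg^{-1}h_j^{-1}\in G(\{1,2,j\})$. Let $J=\{1,2,a,b,j,l\}$. The set $Y=G(J)/G(J\setminus\{1\})$ maps onto $J$, and each point in the fiber $Y_c$ has stabilizer $G(J\setminus\{c\})$. So $G(J)$ is faithful on $Y$. For $v\in Y_1$, the element $t_j$ maps $v\mapsto gv\mapsto h_jv\mapsto v$, and it fixes the other fibers pointwise. Hence $t_j^3=(t_jt_l)^2=1$ for $j\ne l$. These are Carmichael's defining relations for the alternating group, so $\Sigma_i=\langle t_j\rangle$ has the first property.

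The pointwise stabilizer of $I_i(y)$ in $\Sigma_i$ is simple, is not restricted, and preserves $Dy$. It acts trivially on $Dy$ by Lemma \ref{restr}.

Finally, groups $G(J)$ and $G(J')$ belonging to different indices normalize each other. Their intersection is trivial, since $X^J\cup X^{J'}$ generates $X$ by the argument above. So they commute. \qed

{\bf\noindent Proof of the upper bound.} If $m_i>10m_0$, choose $\Omega_i'\subset\Omega_i$ of size $10m_0$ containing $a,b$. Otherwise put $\Omega'_i=\Omega_i$. Let $\Sigma=\prod\Sigma_i$, and let $\Sigma'$ be its subgroup supported on the $\Omega'_i$. Let $X'$ be the subsolution of all $y$ with $I_i(y)\subset\Omega_i'$ for all $i$, and put $F=\langle\phi_y:y\in X'\rangle$.

Any two points of $X$ can be moved into $X'$ by one element of $\Sigma$. For $y,z\in X'$ and $\sigma\in\Sigma$, Lemma \ref{lift} shows that $\sigma y=z$ if and only if $\sigma'y=z$ for some $\sigma'\in\Sigma'$ agreeing with $\sigma$ on the supports of $y$. So $X$ is determined by $X'$, the numbers $m_i$, the supports on $X'$, and the action of $\Sigma'$ on $X'$. (This reconstruction from finite supports is familiar for nominal sets.)

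The image of $F$ in $G/D$ contains $\prod\Alt(\Omega_i')$, since it is normalized by this group and is nontrivial on each $\Omega'_i$. So $\Sigma'\subset FD$. As $D$ normalizes $F$ and $FD/F$ is restricted, $\Sigma'\subset F$. If $\mathcal O$ is an $F$-orbit in $X'$, it follows that $\Sigma\mathcal O\cap X'=\mathcal O$. Moving pairs of points into $X'$, we see that $\Sigma\mathcal O$ is stable under all $\phi_y$. Hence $\mathcal O=X'$, and $X'$ is indecomposable.

Let $F_1$ be the group induced by $F$ on $X'$, and let $x\in F_1$ be one of the $\phi_y$. The group $F_1$ acts on the $\Omega'_i$ with restricted kernel $D_1$. By Lemma \ref{gen}, it is generated by $d=O(L)$ conjugates of $x$. So $X'$ has $d$ generators and $|F_1|\le n^d$. The $D_1$-orbits have equal size, and they partition the fibers of the support map, which have size $n/\prod\binom{m_i}{s_i}$. So $|x^{D_1}|$ divides $n$. The abelian chief factors of $F_1/D_1$ are central. By Lemma \ref{weight} and Theorem \ref{groups} of the Appendix, there are at most $2^{\Phi(n)+O(L^3)}$ possibilities for $X'$.

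The $m_i$ can be chosen in at most $n^u$ ways, and the homomorphism $\Sigma'\to F_1$ in at most $|F_1|^{2u}$ ways. The supports are determined by those of one point and by the action of $d$ generators on the $\Omega'_i$, which gives $2^{O(duL\log L)}$ choices. All these numbers are $2^{O(L^3)}$. \qed

\section{Appendix: finite groups generated by a small conjugacy class}
It remains to establish the following result, which was used at the end of Section 4.

\begin{theorem}\label{groups}
Let $d=O(L)$. Consider pairs $(G,x)$ such that $G$ is generated by $d$ conjugates of $x$, $|G|\le n^d$, and the product of the $w(M)$ over the abelian factors of a chief series divides $n$. Up to isomorphism there are at most $2^{\Phi(n)+O(L^3)}$ triples $(G,x,H)$ in which $H\subset C_G(x)$ is a core-free subgroup of index at most $n$ in $G$.
\end{theorem}

\subsection{Tensor products}
Let $(G,x)$ be a pair and $k=\overline{\F}_p$. Modules are over $k$ unless stated otherwise, and $h^i=\dim H^i$. Let $\nu(V)$ be the rank of $x-1$ on $V$. It is at least the sum of the ranks on the composition factors. If $g$ lies in a subgroup generated by $t$ conjugates of $x$, then $g-1$ has rank at most $t\nu(V)$. The letters $U,W,Y$ denote nontrivial irreducible modules, and $\nu_W=\nu(W)\ge1$.

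If $G$ permutes transitively two or more direct summands $W_i$ of $W$, then $x$ moves $s\ge2$ of them, and
\begin{equation}\label{blocks}
s\dim W_i\le2\nu_W.
\end{equation}
If $G/N$ is cyclic, then $W|_N$ is multiplicity-free and $x$ permutes its constituents cyclically. So either $W|_N$ is irreducible or $\dim W\le2\nu_W$.

\begin{lemma}\label{cliff}
Let $N$ be normal in $G$, with $[N,G]$ acting nontrivially on $W$. Then the constituents of $W|_N$ have multiplicity $e_W\le2\nu_W$, and $\nu((U\otimes W)^N)\le8\nu_U\nu_W$.
\end{lemma}
\pf Some $[x,g]$, $g\in N$, is nontrivial on $W$, and $[x,g]-1$ has rank at most $2\nu_W$. This gives the first claim. Replacing $U$ by its dual, consider $\Hom_N(U,W)$. If it is nonzero, $U|_N$ and $W|_N$ have the same constituents, so $e_U\le2\nu_U$ too.

Write this space as $\bigoplus\Hom_N(U_i,W_i)$, a sum over homogeneous components. By (\ref{blocks}), the summands moved by $x$ have total dimension at most $2\nu_Ue_W$. If $x$ fixes $i$, then $U_i=R\otimes U'$ and $W_i=R\otimes W'$, and $x$ acts as $a\otimes b$ and $a\otimes c$, where we may scale $a$ to have an eigenvalue 1. So $x-1$ has rank at most $\nu(U_i)e_W+\nu(W_i)e_U$ on $\Hom(U',W')$. Now add up. \qed

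\begin{lemma}\label{comp}
(i) Let $\tilde N$ be the universal central extension of the normal closure $N$ of a component of $G$. For $V=W$ or $V=U\otimes W$, we have $\dim H^1(\tilde N,V)^G\le8\nu(V)$.

(ii) $h^1(G,W)\le8\nu_W+\delta$, where $\delta$ is the number of factors $M$ in a chief series of $G$ within $C_G(W)$ with $\Hom_G(M,W)\ne0$.
\end{lemma}
\pf (i) Write $\tilde N=\prod S_i$. As an $\tilde N$-module, $V$ is a sum of outer tensor products. By the K\"unneth formula, $H^1(\tilde N,V)=\bigoplus H^1(S_i,V_i)$, where $V_i$ is the fixed space of the other factors. The summands are permuted transitively, so it suffices to bound $h^1(S_1,V_1)$.

The image of $S_1$ in $N$ contains a noncentral element $y_1$ conjugate to one of the form $[[x,s],s']$. By the Baer-Suzuki theorem, some two $S_1$-conjugates of $y_1$ generate a group containing a noncentral $p'$-element $y$. The rank of $y-1$ is at most $8\nu(V)$. Every nontrivial element of a finite simple group belongs to a generating pair \cite{GK}. So $S_1=\langle y,g\rangle$ for some $g$, after lifting $y$ to a $p'$-element. On a nontrivial irreducible $S_1$-module $R$, a cocycle $f$ is determined by $f(g)$ and $f(y)\in(y-1)R$. Hence $h^1(S_1,R)\le\dim(y-1)R$. This also holds for trivial $R$, and we sum over composition factors.

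(ii) By inflation and restriction we may assume $W$ is faithful. If the Fitting subgroup is nontrivial, it is a $p'$-group and $H^1(G,W)=0$. Otherwise $H^1(G,W)$ embeds in $H^1(\tilde N,W)^G$. \qed

We call {\it natural} the fully deleted permutation module of an alternating group, and the defining module of a classical group in characteristic $p$, up to automorphisms. We need the following known facts.

(a) There is $c>0$ such that, if a finite quasisimple irreducible subgroup of $GL(W)$ contains a nonscalar $y$ with ${\rm rank}(y-1)<c\sqrt{\dim W}$, then $W$ is natural \cite{HLS},\cite{GS}.

(b) The tensor product of two natural modules of one group has bounded composition length; see \cite{J} and \cite[Section 5.4]{KL}.

(c) A primitive group of degree $m$, not containing $A_m$, in which a nonidentity element moves $s$ points has $m=O(s^2)$ (Bochert, Babai; see \cite[Sections 5.3, 5.4]{DM}).

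(d) A finite completely reducible linear group of dimension $m$ is generated by at most $3m/2$ elements \cite{KR}.

Call $W$ {\it wide} if $\dim W>C_1\nu_W^2$, where $C_1$ is a large constant.

\begin{lemma}\label{wide}
Let $W$ be faithful and wide, and let $N/Z(G)$ be a chief factor. Then one of the following holds.

(I) $W$ is a direct sum of $m\ge7$ blocks, each preserved by $N$, and $G$ induces $A_m$ or $S_m$ on the set of blocks.

(II) $[N,N]$ is quasisimple, $W$ is a natural module for it, and $G/Z(G)$ is almost simple.
\end{lemma}
\pf Since $G/[G,G]$ is cyclic, $[G,G]$ is irreducible. It centralizes the second center, which therefore equals $Z(G)$. So $N/Z(G)$ is noncentral.

If $W|_N$ is not homogeneous, $W$ is induced from a maximal subgroup containing $N$. Then (\ref{blocks}) and (c) give (I).

Otherwise $W=R\otimes R'$ with $N$ irreducible on $R$, $\dim R>1$, and $x=a\otimes b$. Here $a$ is nonscalar, and so is $b$ if $\dim R'>1$. Putting $b$ in triangular form shows $\nu_W\ge\dim R'$. Likewise $\nu_W\ge\dim R$ if $\dim R'>1$. As $W$ is wide, $N$ must be irreducible.

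If $N/Z(G)$ were abelian, a nonscalar element $[x,g]\in N$ would be conjugate to a nontrivial scalar multiple of itself, giving $\dim W\le4\nu_W$. So $N/Z(G)=T^j$, and $W$ is a tensor product of $j$ spaces of equal dimension. The element $y_1$ of the previous proof acts on one of them, and ${\rm rank}(y_1-1)\le4\nu_W$. If $j>1$, this rank is at least $\sqrt{\dim W}$, which is impossible. So $j=1$, and (a) gives (II). \qed

Put $V^\circ=V/V^{O^p(G)}$. If $N=O^p(N)$ is normal in $G$, then $V^N$ maps onto $(V^\circ)^N$. In particular $(V^\circ)^G=0$. The submodule $V^{O^p(G)}$ has only trivial composition factors. For $V=U\otimes W$ its dimension is at most $2\nu_U$, since $G/O^p(G)$ is cyclic. For $V_1\subset V$, the kernel of $V^\circ\to(V/V_1)^\circ$ contains $V_1^\circ$, and the quotient has only trivial composition factors. So $\dim\Hom_G(Y,V^\circ)$ is subadditive in $V$.

\begin{lemma}\label{tri}
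(i) $\dim(U\otimes W\otimes Y)^G=O(\nu_U\nu_W\nu_Y)$.

(ii) $\dim\Hom_G(Y,(U\otimes W)^\circ)=O(\nu_U\nu_W\nu_Y)$.

(iii) If $G$ is faithful on $U\oplus W$, then $h^1(G,U)=O(\nu_U+\nu_W^2)$.
\end{lemma}
\pf (i) Call this dimension $\tau$. It is at most the least of the three dimensions. So we may assume that two of the modules, say $U$ and $W$, are wide, and that $[G,G]$ is irreducible on all three. We may also assume $G$ is faithful on their sum. If the kernel $N$ of one module is noncentral, Lemma \ref{cliff} applies to the other two, and $\tau$ is at most the rank bounded there.

So let the three kernels be central. The second center is scalar on each module, so it equals $Z(G)$. Hence $Z(G)$ is exactly the subgroup acting by scalars on any one of the modules. Choose a chief factor $N/Z(G)$ and apply Lemma \ref{wide} to $U$ and $W$. They are of the same type, since $G/N$ is solvable in case (II) and not in case (I).

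In case (II), $\tau=O(1)$ by (b). In case (I), $G$ has at most two orbits on pairs of blocks. So $U\otimes W$ is a sum of at most two modules, each induced from a module of dimension at most $\nu_U\nu_W$ of a subgroup containing $N$. Frobenius reciprocity and Lemma \ref{cliff} give $\tau\le4\nu_U\nu_W\nu_Y$.

(ii) Let $V=U\otimes W$. We may assume $G$ is faithful on $U\oplus W$, so $O_p(G)=1$. If $O^p(C_G(Y))$ is noncentral, apply Lemma \ref{cliff} to it. Otherwise $C_G(Y)$ is nilpotent, hence a $p'$-group, and $h^1(G,Y^*)\le8\nu_Y$. So the dimension in question exceeds $\dim\Hom_G(Y,V)$ by at most $2\nu_U\cdot8\nu_Y$.

(iii) Regard $N=C_G(U)$ as a normal subgroup of the image of $G$ in $GL(W)$. By Lemma \ref{comp}, it suffices to show that $r=\dim\Hom_G(N,U)$ is $O(\nu_W^2)$. The image of $N$ spans $U^r$, so $r$ is at most the number of generators of $N$. If $W$ is not wide, use (d). In case (II), all these homomorphisms factor through a subgroup of the outer automorphism group of a simple group, so $r=O(1)$.

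In case (I), let $N_1\subset N$ be the subgroup preserving every block. Its image still spans $U^r$, so the image of $[N_1,x]$ spans a space of dimension at least $r$. The group $[N_1,x]$ is subnormal, hence completely reducible. It acts only on the blocks on which $x$ is not the identity. These have total dimension $O(\nu_W^2)$, and (d) applies. \qed

\subsection{Second cohomology}
We now assume that $|x^G|\le n$, that $G$ is generated by $d=O(L)$ conjugates of $x$, and that the irreducible modules considered have $\nu\le L$. Then $\dim W\le d\nu_W$, and Lemmas \ref{weight} and \ref{comp} give
\begin{equation}\label{h1}
h^1(G,W)\le8\nu_W+L/\nu_W.
\end{equation}

\begin{lemma}\label{ext}
(i) Over any field, $h^1(G,V)\le d\nu(V)+\dim V^G$.

(ii) For normal $K$, $\dim\Hom_G(K,(U\otimes W)^\circ)=O(L\nu_U\nu_W)$.

(iii) $h^1(G,U\otimes W)=O(L\nu_U\nu_W)$.
\end{lemma}
\pf (i) A cocycle with $f(x)=0$ has $f(y)\in(y-1)V$ for all $y\in x^G$. So the cocycles form a space of dimension at most $\dim V+d\nu(V)$.

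(ii) Sum Lemma \ref{tri}(ii) over the constituents of the noncentral $p$-chief factors. Central factors contribute nothing.

(iii) Let $V=U\otimes W$. Since $h^1(G,k)\le1$, it suffices to bound $h^1(G,V^\circ)$. By (ii) we may assume $G$ is faithful on $U\oplus W$. If $G$ is abelian, it is a $p'$-group. Otherwise there is a noncentral normal subgroup $N$ which is either the Fitting subgroup (a $p'$-group) or the normal closure of a component. By (i) and Lemma \ref{cliff}, $h^1(G/N,(V^\circ)^N)\le8d\nu_U\nu_W$. The group $H^1(N,V^\circ)^G$ is zero in the first case. In the second it embeds in $H^1(\tilde N,V^\circ)^G=H^1(\tilde N,V)^G$, which has dimension at most $8\nu(V)\le16d\nu_U\nu_W$. \qed

\begin{definition}
A nontrivial irreducible module is small if it has dimension 1, or has dimension 2 and trivial determinant. A module is special if it is $E\otimes k$ for a nonsplit extension $0\to\F_p\to E\to M\to0$, where $M$ is an irreducible $\F_pG$-module with small constituents over $k$ and $w(M)\le n$.
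\end{definition}

Until the end of this subsection, $V$ is either nontrivial irreducible or special. In both cases $h^1(G,V)=O(L)$, by Lemmas \ref{weight} and \ref{comp}. Define
$$
\kappa(U,V)=\begin{cases}h^1(G,U)h^1(G,V)&\text{if }\dim V=1\text{ and }U\cong V^*,\\
h^1(G,V)^2/2&\text{if $U\cong V$ is small and the first case does not hold},\\
0&\text{otherwise.}\end{cases}
$$

\begin{lemma}\label{cup}
The kernel of the cup product $H^1(G,U)\otimes H^1(G,V)\to H^2(G,U\otimes V)$ has dimension at most $\kappa(U,V)+O(L\nu_U\nu(V))$.
\end{lemma}
\pf Let $K=C_G(U)\cap C_G(V)$. Consider the classes in $H^1(G,U)$ that vanish on $K$, and those in $H^1(G,V)$ that map $K$ into $V^G$. For $V=W$, these subspaces have dimensions $O(\nu_U+\min(\nu_W^2,L))$ and $O(\nu_W+\min(\nu_U^2,L))$, by Lemma \ref{tri}(iii) and (\ref{h1}). For special $V$ with nontrivial constituent $W$, the group $C_G(W)/C_G(V)$ is trivial or a chief factor. So the same bounds hold, the second multiplied by the number of constituents. By (\ref{h1}), passing to complements of these two subspaces loses only $O(L\nu_U\nu(V))$ dimensions. Let $f_i$ and $g_j$ be cocycles giving bases of the complements, with $f_i=g_i$ if $U=V$.

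For $c=\sum c_{ij}f_i\otimes g_j$ in the kernel choose $\psi:G\to U\otimes V$, depending linearly on $c$, with
$$\psi(uv)=\psi(u)+u\psi(v)+\sum c_{ij}f_i(u)\otimes ug_j(v).$$
Let $K_1\subset K$ be the common kernel of the $f_i$ and $g_j$. Then $\psi|_{K_1}$ is a $G$-homomorphism. By Lemma \ref{ext}(ii), and by subadditivity in its proof when $V$ is special, we may assume at the same cost that $\psi(K_1)$ is fixed by $O^p(G)$. For $u,v\in K$,
\begin{equation}\label{form}
\psi(uvu^{-1}v^{-1})=\sum c_{ij}\big(f_i(u)\otimes g_j(v)-f_i(v)\otimes g_j(u)\big).
\end{equation}
So the right side is fixed by $O^p(G)$ for all $u,v$ in the module $R=K/[K,K]\otimes k$.

Let $V$ be special, so that its socle and radical are both $k$. The $f_i$ vanish on the radical of $R$. The $g_j$ restrict to linear functionals on it, which are independent because no nonzero combination of the $g_j$ has semisimple image. Taking $u$ in the radical, we find that each $\sum_ic_{ij}f_i(v)$ is fixed by $O^p(G)$. But $U^{O^p(G)}=0$, so $c=0$.

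Let $V=W\not\cong U$. The values of all the $f_i$ and $g_j$ on $R$ can be prescribed independently. So $c\ne0$ forces $O^p(G)$ to be trivial on $U\otimes W$, which means $\dim W=1$ and $U\cong W^*$.

Let $V=U$. Then $c_{ij}u\otimes v-c_{ji}v\otimes u$ is fixed by $O^p(G)$ for all $u,v\in U$. If $c$ is not symmetric, every $u\otimes u$ is fixed, so $\dim U=1$ and $U\cong U^*$. If $c\ne0$ is symmetric, then $O^p(G)$ is trivial on $\wedge^2U$, so $U$ is small. \qed

Let $Z$ be a central subgroup acting trivially on $V$. Write $\eta_\chi\in H^2(G/Z,k)$ for the transgression of $\chi\in\Hom(Z,k)$, and let $\partial$ be the map $\chi\otimes g\mapsto\eta_\chi\cup g$ on $\Hom(Z,k)\otimes H^1(G/Z,V)$. Put $\Delta=h^1(G,V)-h^1(G/Z,V)$. Then
\begin{equation}\label{central}
h^2(G,V)\le h^2(G/Z,V)+\dim\ker\partial+\log|Z|+\Delta^2.
\end{equation}
Indeed, $\partial$ is, up to sign, the differential on $E_2^{1,1}$ in the Hochschild-Serre spectral sequence \cite{HS}. The restriction of a class to $Z$ lies in $H^2(Z,V^G)$. Its commutator form determines it up to a space of dimension at most $\log|Z|$. In the corresponding extension, commutation with a lift of $z\in Z$ is a cocycle $G\to V$. So the form lies in the tensor square of the $\Delta$-dimensional image of $H^1(G,V)$ in $\Hom(Z,V^G)$.

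\begin{definition}
A step consists of normal subgroups $Z\subset D$ of $G$ such that $Z$ is central, $M=D/Z$ is a chief factor, and $|D/[D,G]|\le2^\ell$, where $2^\ell=|x^G|/|(xD)^{G/D}|$. We write $G^+=G/Z$ and $\bar G=G/D$.
\end{definition}

If $M$ is central, then $|M|\le2^\ell$. Otherwise $2\le w(M)\le2^\ell$ and $|M|\le w(M)^d$. In particular $\ell\ge1$. Call the step {\it rigid} if $M$ is an elementary abelian $p$-group, the class $\xi\in H^2(\bar G,M)$ of $G^+$ is nonzero, and the map $\cup\,\xi:H^1(\bar G,M^*)\to H^3(\bar G,\F_p)$ is injective.

\begin{lemma}\label{step}
For any step, $\log|D|=O(L\ell)$. If $D$ acts trivially on $V$, then
$$h^2(G,V)\le h^2(\bar G,V)+\sum_U\kappa(U,V)+\Delta^2+O(L\ell\nu(V)).$$
Here $U$ runs over the nontrivial constituents of $\Hom(M,k)$, and $\kappa$ is computed for $\bar G$. For a rigid step the sum may be omitted.
\end{lemma}
\pf Let $\Lambda$ be a trivial coefficient group. Filter $\Hom(Z,\Lambda)$ by the position of $\eta_\chi$ in the spectral sequence of $G^+\to\bar G$. If $\eta_\chi$ is inflated from $\bar G$, the five-term sequence shows that $\chi$ extends to a homomorphism of $D/[D,G]$. The other two factors of the filtration embed in $H^1(\bar G,\Hom(M,\Lambda))$ and $H^2(M,\Lambda)^G$. For $\Lambda=\mathbb C^\times$ the three factors have orders at most $2^\ell$, $2^{(d+1)\ell}$ and $|M|$, by Lemma \ref{ext}(i) for the second. This proves the first claim.

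If $M$ is abelian, $\dim H^2(M,V)^G\le\dim\Hom_G(M,V)+\dim\Hom_G(M\otimes M,V)$. If not, this dimension is at most $2\dim V$, since multipliers of simple groups have two generators. By Lemma \ref{tri}(i) it is $O(L\ell\nu(V))$ in both cases. Similarly $\dim H^2(M,k)^G=O(\ell)$. With Lemma \ref{ext}(iii), the spectral sequence gives $h^2(G^+,V)\le h^2(\bar G,V)+O(L\ell\nu(V))$.

It remains to bound $\ker\partial$ in (\ref{central}). By the filtration, there is a subspace of codimension $O(\ell)$ in $\Hom(Z,k)$ on which $\eta_\chi|_M=0$ and the leading term $f_\chi\in H^1(\bar G,\Hom(M,k))$ of $\eta_\chi$ determines $\chi$. Also $H^1(\bar G,V)$ has codimension at most 1 in $H^1(G^+,V)$. Restricting $\partial$ to these subspaces loses $O(L\ell)$ dimensions. If now $\sum\eta_{\chi_i}\cup g_i=0$, then by multiplicativity $\sum f_{\chi_i}\cup g_i\in E_2^{2,1}$ lies in the image of $E_2^{0,2}=H^2(M,V)^G$. Lemma \ref{cup} gives the inequality. (For central $M$, use $h^1(\bar G,k)\le1$ instead.)

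Finally, $f_\chi$ is killed by the differential on $E_2^{1,1}$, which is $\pm\cup\,\xi$ \cite[Theorem 4]{HS}. So for a rigid step our subspace of $\Hom(Z,k)$ is zero. \qed

\begin{lemma}\label{h2}
Let $\log|G|=O(L^2)$. Then $h^2(G,V)=O(L^2\nu(V))$, unless $V$ is small and $V$ or $V^*$ is a constituent of a chief factor.
\end{lemma}
\pf Let $K=C_G(V)$. For irreducible $V$ we have $h^2(G/K,V)\le18.5\dim V$, since this bound holds for all faithful irreducible modules \cite{GKKL}. For special $V$ we have $\log|G/K|=O(L)$, and restriction to a Sylow subgroup gives $h^2(G/K,V)=O(L^2\dim V)$. In both cases $h^1(G/K,V)=O(\nu(V))$ by Lemma \ref{comp}. So by (\ref{central}) the required bound holds for $G/K_0$, where $K_0=[K,G]$.

While $K_j\ne1$, choose a chief factor $K_j/K_j'$ and put $K_{j+1}=[K'_j,G]$. Each $K_j$ has the form $[N,G]$ with $N$ normal. Modulo $[K_j,G]$, the map $u\mapsto[u,x]$ is a homomorphism from $N$ onto $K_j$. So the class of $x$ grows by the factor $|K_j/[K_j,G]|$ from $G/K_j$ to $G/[K_j,G]$. Hence $G/K_{j+1}\to G/K_j$ is a step. Apply Lemma \ref{step} repeatedly. All the $\kappa$ vanish, the numbers $\ell$ add up to at most $L$, and the numbers $\Delta$ add up to at most $h^1(G,V)=O(L)$. \qed

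\subsection{Proof of Theorem \ref{groups}}
Fix the order $o\le n^d$ of $x$. For a pair with $x^o=1$, let $\hat G$ be the group with generators $\hat y$, $y\in x^G$, and relations $\hat y\hat z\hat y^{-1}=\widehat{yzy^{-1}}$ and $\hat y^o=1$. It is a central extension of $G$, finite by Schur's theorem. It is the largest pair with $x^o=1$ that maps onto $G$ and has the same class size. Call $G$ {\it closed} if $\hat G=G$.

A triple is determined by $(\hat G,x)$ and a subgroup of index at most $n$. A finite group $F$ has $O(|F|^{3/2})$ maximal subgroups \cite{LPS}, and we shall see that $\log|\hat G|=O(L^2)$. So there are $2^{O(L^3)}$ such subgroups, and it suffices to count closed pairs.

Let $G$ be closed and nonabelian. Choose a normal subgroup $Z_1$ maximal such that $x^G$ injects into $G/Z_1$; it is central. Let $M$ be a minimal normal subgroup of $G/Z_1$, and let $\bar G$ be the closure of $(G/Z_1)/M$. Let $D$ be the kernel of $G\to\bar G$, and $Z=D\cap Z_1$. The class size drops in $\bar G$, so $D/Z\cong M$. The elements $z\in D/[D,G]$ with $zx$ conjugate to $x$ form a subgroup of order at most $2^\ell$. Since $\bar G$ is closed, this subgroup is all of $D/[D,G]$. Thus we have a step, and $G$ is the closure of $G^+$.

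By induction we get closed pairs $G_0=\Z/o,G_1,\dots,G_t=\hat G$, joined by steps with chief factors $M_j$, where $t\le\sum\ell_j\le L$. Each $G_j$ is generated by $d$ conjugates of $x$, and $\log|G_j|=O(L^2)$ by Lemma \ref{step}. We describe $\hat G$ by listing in turn the extensions $G_j^+$ of $G_j$ by $M_j$, each with its lift of $x$. We claim that a step which is not rigid with small constituents takes $O(L^2\ell_j)$ bits.

If $M_j=T^r$ is nonabelian, then $G_j^+\subset G_j\times{\rm Aut}(M_j)$, and we list $d$ conjugates of $x$ generating it. Each moves at most $2\ell_j$ of the simple factors, so it takes $O(L\ell_j)$ bits.

If $M_j$ is abelian, the module and the lift of $x$ take $O(L^2)$ bits, and it remains to specify $\xi$. Let $M_j=\F_p$ be central. Since $G_j$ is closed, a class in $H^2(G_j,\F_p)$ vanishes if it is trivial on $\langle x\rangle$ and commutation with a lift of $x$ gives the trivial character of $C_{G_j}(x)$. So $|H^2(G_j,\F_p)|\le p|G_j|$.

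Let $M_j$ be noncentral, with endomorphism field of order $p^e$ and a constituent $W$. Then
$$w(M_j)=p^{e\nu_W},\qquad|H^2(G_j,M_j)|=p^{e\,h^2(G_j,W)}.$$
If $W$ is not small, the claim follows from Lemma \ref{h2}. If $W$ is small and the step is not rigid, then either $\xi=0$, or $f\cup\xi=0$ for some $0\ne f\in H^1(G_j,M_j^*)$. There are $2^{O(L\ell_j)}$ such $f$. Each defines a nonsplit extension $0\to\F_p\to E\to M_j\to0$, and $\xi$ lies in the image of $H^2(G_j,E)$. By Lemma \ref{h2}, this group has order $2^{O(L^2\ell_j)}$. The claim is proved.

Now fix a small $W$, and let $G_{j_0}$ be the first group through which it factors. Neither $W$ nor $W^*$ occurs in a chief factor of $G_{j_0}$. So $h^1(G_{j_0},W)\le16$ and $h^2(G_{j_0},W)=O(L^2)$. Afterwards $h^1(G_j,W)$ increases, by 1, only at split steps in which $W$ is a constituent of $M_j$, and these are not rigid. The same holds for $W^*$.

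Let $a$ and $b$ be the numbers of nonrigid and rigid steps with constituent $W$, and let $a',b'$ be the corresponding numbers for $W^*$. Apply Lemma \ref{step}, in which now $\Delta=0$. Summing the values of $\kappa$, we get for all $j\ge j_0$
$$
h^2(G_j,W)\le O(L^2)+\begin{cases}a^3/3&\text{if }\dim W=1,\ W\cong W^*,\\
a^3/6&\text{if }\dim W=2,\\
a^2a'/2&\text{if }\dim W=1,\ W\not\cong W^*.\end{cases}
$$
The terms $O(L^2)$ cost $O(L^3)$ bits altogether. Let $M$ be the irreducible $\F_p$-module with constituent $W$, and let $p^v$ be the product of the $w(M_j)$ over the steps with $M_j\cong M$ or $M_j\cong M^*$. We use $a^3b\le\frac{27}{256}(a+b)^4$ and $a^2a'\le\frac4{27}(a+a')^3$. The remaining cost of the rigid steps among these, in units of $\log p$ bits, is bounded as follows:
$$
\begin{array}{ll}
\dim W=1,\ W\cong W^*:&a^3b/3\le\frac9{256}v^4,\\[2pt]
\dim W=2:&ea^3b/6\le\frac9{512}v^4/(e^3\nu_W^4),\\[2pt]
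\dim W=1,\ W\not\cong W^*,\ M\cong M^*:&ea^3b/2\le\frac{27}{512}v^4/e^3,\\[2pt]
\dim W=1,\ M\not\cong M^*:&eaa'(ab+a'b')/2\le\frac1{128}v^4/e^3.
\end{array}
$$
In the first line $p$ is odd. In the third $e\ge2$, and in the fourth $e\ge2$ if $p=2$. In the second, if $p=2$ and $e=\nu_W=1$, the group acts on $M$ as $S_3$. It then has an abelian chief factor with $w=3$, so $3\mid n$. Thus every line is at most $\gamma_pv^4$.

By hypothesis, the numbers $v$ belonging to a prime $p$ add up to at most $k_p$. So the whole description has at most $\Phi(n)+O(L^3)$ bits. \qed

\end{document}
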